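\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\\}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Density of Lee--Yang Zeros for the Two-Dimensional $\pm J$ Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lee--Yang zeros of the $\pm J$ spin glass on the square lattice
converge in probability to a non-random distribution, at every positive temperature
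and for every density $0<p<1$ of ferromagnetic bonds. The free energy exists at all
but countably many complex fugacities, and a formula of Thouless type identifies it
with the logarithmic potential of this distribution. We also obtain the limit of the
joint zeros in temperature and fugacity, and of the Fisher zeros in any irrational field.
\end{abstract}

\section{Introduction}

Yang and Lee \cite{yl} describe phase transitions through the complex zeros of the
partition function. In their picture the zeros acquire a density in the thermodynamic
limit, and the free energy is the electrostatic potential of that density. For Ising
ferromagnets the existence of the density follows from the circle theorem, because
the moments of the zeros converge and a measure on the circle is determined by its moments.

When zeros spread over the plane, this argument breaks down. The holomorphic moments
still converge, but they do not determine a measure. Ab\'ert and Hubai \cite{ah}
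discuss this obstruction for chromatic polynomials, where closing a path into a cycle
already changes the limit. What is missing is a lower bound on a sum of exponentially
many complex terms, far outside the domain of the cluster expansion. Such bounds are
available for strips of fixed width \cite{bkw}, for random products of $2\times2$
matrices \cite{dd}, in the Pirogov--Sinai regime \cite{bbckk}, and for some mean field
models \cite{kk,ssk}. Bleher, Lyubich and Roeder obtain the limit for the diamond
hierarchical lattice and ask for which classical lattices it exists
\cite[Problem C.1]{blr}.

The $\pm J$ Edwards--Anderson model is a standard example in which there is no circle
theorem. Its Lee--Yang zeros were computed numerically by Ozeki and Nishimori \cite{on}
in 1988. Matsuda, Nishimori and Hukushima \cite{mnh} studied larger samples and found
the zeros to fill a wide region of the plane. See also \cite{bl} for complex temperature
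and \cite{mm} for a cavity computation on the Bethe lattice. To our knowledge, it has
not been proved that these zeros have a limiting distribution, at any temperature and in
any dimension $d\ge2$. A particular difficulty is that the couplings take only two
values. Given all the other couplings, one of these values may make the partition
function vanish, so averaging over a single coupling gives no useful lower bound.

We prove here that the limit exists in two dimensions, for squares with free boundary
conditions and with no restriction on the temperature. The scheme is that of the
Thouless formula \cite{th,cs}: a growth rate defined by a norm exists by subadditivity,
and one shows that it is also the growth rate of one polynomial, whose logarithm is the
potential of its zeros. Our norm is the sum of the moduli of the partition functions
with prescribed boundary spins. The main estimate says that, in a square of side $L$,
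summing over the boundary spins loses at most a factor $\exp(CL\ln^2L)$, with probability
tending to one.

To obtain it, we sum over the boundary spins one at a time. A cancellation at one site
is shown to be exponentially unlikely in the length of the boundary segment still ahead
of that site. This leaves a bounded number of spins at the last corner. We treat those
by an expansion in a formal fugacity, whose conclusion is algebraic and hence holds
at every transcendental fugacity. We use several classical tools: Kaufman's
anticommuting operators \cite{ka}, gauge transformations \cite{to}, the zero forcing
rule \cite{aim}, and the Schwartz--Zippel argument with multiplicities \cite{sch,dkss}.
Propagation along diagonals plays a role similar to that of unique continuation in
the work of Ding and Smart on the Anderson--Bernoulli model \cite{ds}. The method does
not cover dimensions $d\geq3$, non-random couplings, or the Fisher zeros in zero field.

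Section 2 defines the model and the growth rate, and Section 3 introduces the density of
zeros. The main theorem is stated in Section 4 and reduced there to the lower bound,
which occupies Section 5. Three routine proofs are collected in an Appendix.

\section{The Model}

Fix $p\in(0,1)$. The couplings $J_{xy}$, indexed by the edges of $\Z^2$, are independent,
and equal $1$ with probability $p$ and $-1$ otherwise. Let $\Lambda=\{0,\dots,L-1\}^2$,
and let $\partial\Lambda\subset\Lambda$ be the union of its four sides. For any vector
$\sigma$ of signs, $|\sigma|$ denotes the number of entries equal to $-1$.
For $\beta,z\in\C$ we set
\begin{equation}
W(\sigma)=z^{|\sigma|}\prod_{\{x,y\}\subset\Lambda}e^{\beta J_{xy}\sigma_x\sigma_y},
\qquad
Z_L(\beta,z)=\sum_{\sigma\in\{\pm1\}^\Lambda}W(\sigma),
\end{equation}
where the product runs over edges. Up to a factor $e^{\beta hL^2}$, the partition
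function in a field $h$ is $Z_L(\beta,e^{-2\beta h})$.

Unless stated otherwise, $\beta$ is fixed and satisfies
\begin{equation}\label{beta}
\sinh 2\beta\neq0,\qquad \cosh2\beta\ne0.
\end{equation}
This includes all $\beta>0$. The letters $C,c$ denote positive constants which depend only
on $p,\beta,z$ and may change from line to line. We also fix
\begin{equation}
\kappa=\min(p,1-p)^3,\qquad \theta=1-\kappa,\qquad \lambda=(1+\theta)/2 .
\end{equation}

\subsection{Pinned spins}

For $A\subset\Lambda$ and $\tau\in\{\pm1\}^A$, define
\begin{equation}
Z^A(\tau)=\sum_{\sigma:\ \sigma|_A=\tau}W(\sigma),\qquad
N(A)=\sum_\tau|Z^A(\tau)|.
\end{equation}
We call the sites of $A$ pinned. We have $N(\emptyset)=|Z_L|$, and $N(A)$ increases with
$A$ by the triangle inequality. In one situation there is a converse. Say that $A$
\emph{forces} $y$ if $y$ is a neighbour of some $x\in A$ all of whose other neighbours in
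$\Lambda$ belong to $A$.

\begin{lem}\label{force}
Let $z\ne0$. If $A$ forces $y$, then $N(A\cup\{y\})\le CN(A)$. The constant is locally
uniform in $z\neq0$.
\end{lem}
\head{Proof:}
We may assume $y\notin A$. Write $u=\sigma_x$, $s=\sigma_y$, and let $\tau$ denote the
spins on $A\setminus\{x\}$. Then
\[
Z^{A\cup\{y\}}(\tau,u,s)=\phi(\tau,u)\,e^{\beta J_{xy}us}\,g(\tau,s),
\]
where $\phi$ collects the fugacity at $x$ and the other edges at $x$. Thus
$C^{-1}\le|\phi|\le C$. The function $Z^A$ is obtained by summing over $s$, and the matrix
$(e^{\beta J_{xy}us})_{u,s}$ has determinant $\pm2\sinh2\beta\neq0$. Hence
$\sum_s|g(\tau,s)|\le C\sum_u|Z^A(\tau,u)|$, and we sum over $\tau$. \ep

We shall also use the following \emph{gauge decomposition}. Given a set of one, two or three
edges at a site, let $\eps$ be the coupling of the first, and write $J_e=\eps\tilde J_e$ on
this set. Conditionally on the $\tilde J_e$, each value of $\eps$ has probability at least
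$\kappa$, hence at most $\theta$. Disjoint sets of edges give conditionally independent signs.
A family of independent signs, each taking either value with probability at least $\kappa$,
will be called \emph{admissible}.

\subsection{Growth rate}

The quantity $N(\partial\Lambda)$ is almost submultiplicative when squares are glued
together. This gives the analogue of a Lyapunov exponent; the proof is in the Appendix.

\begin{prop}\label{rate}
For every $z\neq0$ there is a non-random number $\gamma(\beta,z)$ such that
\begin{equation}
\lim_{L\to\infty}\E\left|L^{-2}\ln N(\partial\Lambda)-\gamma(\beta,z)\right|=0 .
\end{equation}
The function $\gamma(\beta,\cdot)$ is locally bounded and subharmonic on $\C\setminus\{0\}$.
\end{prop}

For $\beta,z>0$ all weights are positive, so $N(\partial\Lambda)=Z_L$ and $\gamma$ is the
usual quenched pressure.

\section{Density of Zeros}

As a function of $z$, $Z_L$ is a polynomial of degree $L^2$ with leading coefficient
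$\exp(\beta\sum_eJ_e)$.

\medskip\noindent{\bf Definition:} {\em The density of zeros in $\Lambda$ is the random
probability measure
\begin{equation}
\nu_L=L^{-2}\sum_{\zeta:\ Z_L(\beta,\zeta)=0}\delta_\zeta ,
\end{equation}
where zeros are counted with multiplicity.}

\medskip
Factorizing the polynomial gives
\begin{equation}\label{finite}
L^{-2}\ln|Z_L(\beta,z)|=\mathrm{Re}\,\beta\;L^{-2}\sum_{e\subset\Lambda}J_e
+\int\ln|z-\zeta|\,d\nu_L(\zeta).
\end{equation}
The next two lemmas, also proved in the Appendix, reduce the convergence of $\nu_L$ to that
of the left side at almost every $z$.

\begin{lem}\label{annulus}
All the measures $\nu_L$ are supported in a compact annulus
$\mathcal A\subset\C\setminus\{0\}$ which depends only on $\beta$.
\end{lem}

\begin{lem}\label{pot}
Let $U_L$ be subharmonic functions on $\C^n$, each depending on finitely many couplings.
Assume that, uniformly in $L$ and in the couplings, they are bounded above on compact sets
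and bounded below at one fixed point. If $U_L(w)$ tends in probability to a non-random
number $U(w)$ for almost every $w$, then $\E\|U_L-U\|_{L^1(K)}\to0$ for every compact set $K$.
\end{lem}

\section{Convergence and Thouless Formula}

\begin{thm}\label{main}
Let $p\in(0,1)$ and let $\beta$ satisfy \eqref{beta}. There is a non-random probability
measure $\nu$ on $\mathcal A$ such that
\begin{equation}\label{weak}
\lim_{L\to\infty}\E\left|\int\chi\,d\nu_L-\int\chi\,d\nu\right|=0
\end{equation}
for every continuous function $\chi$. For every $z\ne0$,
\begin{equation}\label{thouless}
\gamma(\beta,z)=2(2p-1)\,\mathrm{Re}\,\beta+\int\ln|z-\zeta|\,d\nu(\zeta).
\end{equation}
Moreover, for every $z$ transcendental over $\Q(e^\beta)$,
\begin{equation}\label{free}
\lim_{L\to\infty}L^{-2}\ln|Z_L(\beta,z)|=\gamma(\beta,z)\quad\mbox{in probability.}
\end{equation}
\end{thm}
\head{Remarks:}
i) Only countably many $z$ are excluded in \eqref{free}. Some must be, since the spin flip
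symmetry gives $Z_L(\beta,-1)=0$ for odd $L$.\\
ii) Since $\gamma$ is bounded below on $\mathcal A$, formula \eqref{thouless} gives, as in
\cite{cs},
\[
\nu\{\zeta:|\zeta-z|\le r\}\le C/\ln(1/r),\qquad z\in\mathcal A,\quad 0<r<1,
\]
uniformly in $z$. In particular $\nu$ has no atoms.\\
iii) For $\beta>0$, the pressure is real analytic at every $z>0$ outside the support of $\nu$.
A singularity at $z$ therefore requires a positive fraction of all zeros in every
neighbourhood of $z$.\\
iv) For $p=1/2$, the linear coefficient of $Z_L$ gives
$\int\zeta^{-1}d\nu=-\cosh^4 2\beta$. So $\nu$ is not carried by the unit circle for any
$\beta>0$.

\medskip
Since complex $\beta$ is allowed, the theorem also applies to zeros in the temperature.

\begin{cor}
Let $p\in(0,1)$.\\
a) The functions $L^{-2}\ln|Z_L|$ converge to $\gamma$ in $L^1_{\rm loc}(\C^2)$, in
probability. The currents of integration $L^{-2}[Z_L=0]$ converge weakly, in probability,
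to a non-random current on $\C^2$.\\
b) Let $h$ be real and irrational. The counting measures of the zeros of
$\beta\mapsto Z_L(\beta,e^{-2\beta h})$, divided by $L^2$, converge vaguely, in probability,
to a non-random measure on $\C$.
\end{cor}
\head{Proof:}
Condition \eqref{beta} excludes countably many $\beta$, so \eqref{free} holds for almost
every $(\beta,z)\in\C^2$. If $P\in\Z[X,Y]$ is non-zero and $h$ is irrational, then
$P(e^\beta,e^{-2\beta h})$ is a non-zero entire function of $\beta$. Hence \eqref{free} also
holds at $z=e^{-2\beta h}$ for all but countably many $\beta$. In both cases Lemma \ref{pot}
applies, because $L^{-2}\ln|Z_L|$ is locally bounded above and $Z_L(0,1)=2^{L^2}$.
The statements on zeros follow from the Poincar\'e--Lelong formula, since differentiation is
continuous on distributions. \ep

\subsection{Proof of Theorem \ref{main}}

The essential point is the following estimate, which is proved in Section 5.

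\begin{prop}\label{lower}
If $z$ is transcendental over $\Q(e^\beta)$, there is a constant $C$ such that
\begin{equation}
\lim_{L\to\infty}\P\left(|Z_L|\ge e^{-CL\ln^2L}\,N(\partial\Lambda)\right)=1 .
\end{equation}
\end{prop}

Since $|Z_L|\le N(\partial\Lambda)$, Propositions \ref{rate} and \ref{lower} give
\eqref{free}. Let $U_L(z)=\int\ln|z-\zeta|\,d\nu_L(\zeta)$ and
$U=\gamma-2(2p-1)\mathrm{Re}\,\beta$. By \eqref{finite} and the law of large numbers,
$U_L(z)\to U(z)$ in probability for almost every $z$. Lemma \ref{annulus} provides the bounds
required in Lemma \ref{pot}, with $z=0$ as the fixed point. Hence, for $\chi\in C_c^\infty(\C)$,
\[
\int\chi\,d\nu_L=\frac1{2\pi}\int U_L\,\Delta\chi\ \longrightarrow\
\frac1{2\pi}\int U\,\Delta\chi\quad\mbox{in }L^1(\P).
\]
The probability measures $\E\nu_L$ on the compact set $\mathcal A$ therefore converge to a
probability measure $\nu$, and \eqref{weak} follows by uniform approximation on $\mathcal A$.
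The potentials $\E U_L$ converge as distributions both to $U$ and to the potential of $\nu$.
So the two sides of \eqref{thouless} agree almost everywhere. Both are subharmonic on
$\C\setminus\{0\}$, hence they agree at every point of that set. \ep

\section{Lower Bound on the Partition Function}

We repeatedly use the following fact. Suppose that at most $n$ trials are made in succession,
and each succeeds with conditional probability at most $\theta$ given the past. Then the
number of successes is stochastically dominated by a binomial variable $\Bin(n,\theta)$.
Its tail is bounded by Hoeffding's inequality,
$\P(\Bin(n,\theta)\ge\theta n+y)\le e^{-2y^2/n}$ for $y\ge0$.

\subsection{The transfer matrix of a diagonal}

Let $k\ge1$. Consider a path with consecutive spins $s_0,u_1,s_1,\dots,u_k,s_k$ and
consecutive couplings $a_1,b_1,\dots,a_k,b_k$, which are independent copies of $J_{xy}$.
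For $g:\{\pm1\}^{k+1}\to\C$, set
\begin{equation}\label{row}
(Rg)(u)=\sum_s\psi_u(s)g(s),\qquad
\psi_u(s)=\prod_{j=1}^ke^{\beta u_j(a_js_{j-1}+b_js_j)}.
\end{equation}
The operator $R$ maps a space of dimension $2^{k+1}$ to one of dimension $2^k$. We must show
that a given vector is unlikely to be close to its kernel.

We write $\|\cdot\|$ for the $\ell^2$ norm, and $\langle f,g\rangle=\sum_sf(s)g(s)$ for the
bilinear pairing. Let $s_I=\prod_{j\in I}s_j$, and let $\Pi_D$ be the orthogonal projector on
the span of the $s_I$ with $\#I<D$.

\begin{lem}\label{onerow}
Let $D\geq1$ be an integer and let $g$ be non-random, with $\Pi_Dg\ne0$. Then
\begin{equation}
\P\left(\|Rg\|\le e^{-C_1k^2}\|\Pi_Dg\|\right)\le2\theta^{k-D},
\end{equation}
where $C_1$ depends only on $\beta$.
\end{lem}
\head{Proof:}
We may assume $D<k$. We first describe the span of the $\psi_u$ as the range of an explicit
operator. Let $F_j$ act on functions by reversing the spins $s_0,\dots,s_{j-1}$, with $F_0=1$,
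and put
\[
\xi_j=s_jF_j,\qquad \eta_j=s_jF_{j+1},\qquad 0\le j\le k.
\]
These $2k+2$ operators anticommute pairwise, and $\xi_j^2=1$, $\eta_j^2=-1$,
$\xi_j^*=\xi_j$, $\eta_j^*=-\eta_j$. Define $q=\cosh2\beta$, $\alpha_0=1$,
$\alpha_j=-a_jb_j\alpha_{j-1}$, and
\begin{equation}\label{Q}
Q=(\xi_0-q\eta_0)+q\sum_{j=1}^{k-1}\alpha_j(\xi_j-\eta_j)+\alpha_k(q\xi_k-\eta_k).
\end{equation}

We claim that $Q\psi_u=0$ for all $u$. Let $\psi^{(j)}$ be $\psi_u$ with $u_1,\dots,u_j$
reversed. Then $\psi^{(0)}=\psi_u$, $\psi^{(k)}=F_{k+1}\psi_u$, and for $1\le j\le k$,
\begin{align*}
s_j\psi^{(j)}&=s_je^{-2\beta u_jb_js_j}F_j\psi_u
=(qs_j-u_jb_j\sinh2\beta)F_j\psi_u,\\
s_{j-1}\psi^{(j-1)}&=s_{j-1}e^{2\beta u_ja_js_{j-1}}F_j\psi_u
=(qs_{j-1}+u_ja_j\sinh2\beta)F_j\psi_u .
\end{align*}
Since $\alpha_jb_j+\alpha_{j-1}a_j=0$, it follows that
\[
\alpha_js_j\psi^{(j)}-\alpha_{j-1}s_{j-1}\psi^{(j-1)}
=q(\alpha_j\xi_j-\alpha_{j-1}\eta_{j-1})\psi_u .
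\]
The left sides add up to $(\alpha_k\eta_k-\xi_0)\psi_u$, which proves the claim.

The anticommutation relations give $Q^2=(1-q^2)+(q^2-1)=0$ and $Q\xi_0+\xi_0Q=2$. Hence the
kernel of $Q$ equals its range and has dimension $2^k$. Next, let $f=\sum_um(u)\psi_u$. The
restriction of $f$ to $s_0=1$ is obtained from $m$ in $k$ steps. Step $j$ replaces the variable
$u_j$ by $s_j$, by means of the matrix
$(e^{\beta u_j(a_js_{j-1}+b_js_j)})_{s_j,u_j}$, whose determinant is $\pm2\sinh2\beta$.
Therefore $\|m\|\le C^k\|f\|$. In particular, the $2^k$ functions $\psi_u$ form a basis of the
range of $Q$. Since $\|Q\|\le Ck$, we obtain
\begin{equation}\label{QR}
|\langle Qf,g\rangle|\le C^k\|f\|\,\|Rg\|\quad\mbox{for all }f.
\end{equation}

We now compare different couplings. Put $\delta=e^{-C_1k^2}\|\Pi_Dg\|$ and suppose that
$\P(\|Rg\|\le\delta)>2\theta^{k-D}$. There is then an event $S$, of probability greater than
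$\theta^{k-D}$, on which $\|Rg\|\le\delta$ and $\alpha_k$ is constant. On an affine subspace of
$\R^{k-1}$ of dimension less than $D$, at least $k-D$ coordinates are determined by the
preceding ones. Given the preceding ones, $\alpha_j$ takes any prescribed value with
probability at most $\theta$. So $(\alpha_1,\dots,\alpha_{k-1})$ lies in such a subspace with
probability at most $\theta^{k-D}$. Consequently $S$ contains $D+1$ configurations for which
these vectors are affinely independent. Subtracting the first vector from the others and
dividing by $2$ gives linearly independent $y^1,\dots,y^D\in\{0,\pm1\}^{k-1}$.

Let $d_j=(\xi_j-\eta_j)/2$ and $d(y)=\sum_jy_jd_j$. The corresponding differences of the
operators \eqref{Q} are $4q\,d(y^i)$. Since $q\ne0$, \eqref{QR} gives
$|\langle d(y^i)f,g\rangle|\le C^k\delta\|f\|$. The Gram matrix of the $y^i$ has a positive
integer determinant and trace at most $k^2$, so its eigenvalues are at least $k^{-2k}$.
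A real orthonormal basis $e^1,\dots,e^D$ of the span of the $y^i$ thus satisfies
\begin{equation}\label{de}
|\langle d(e^i)f,g\rangle|\le k^{k+1}C^k\delta\|f\|\quad\mbox{for all }f .
\end{equation}

The $d_j$ obey $d_id_j^*+d_j^*d_i=\delta_{ij}$. Also $d_js_I=\pm s_{I\setminus\{j\}}$ if
$j\in I$, and $d_js_I=0$ otherwise, so that $\sum_{j=0}^kd_j^*d_j$ multiplies $s_I$ by $\#I$.
Completing the $e^i$ to an orthonormal basis of $\R^{k+1}$, we see that
\[
H:=\sum_{i=1}^Dd(e^i)d(e^i)^*=D-\sum_{i=1}^Dd(e^i)^*d(e^i)\ \ge\ D-\sum_{j=0}^kd_j^*d_j .
\]
The operator $H$ preserves the range of $\Pi_D$, and $H\ge1$ there. Every $f$ in that range is
therefore equal to $\sum_id(e^i)f_i$, with $f_i=d(e^i)^*H^{-1}f$ and $\|f_i\|\le\|f\|$.
Taking $f=\overline{\Pi_Dg}$ and using \eqref{de}, we get
$\|\Pi_Dg\|\le k^{k+2}C^k\delta$. This contradicts the definition of $\delta$ if $C_1$ is
large enough. \ep

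The lemma says nothing about functions made only of monomials $s_I$ of nearly maximal degree.
A magnetic field combined with a random gauge removes this exception.

\begin{lem}\label{field}
Let $z\notin\{0,1,-1\}$. Let $\eps_0,\dots,\eps_k$ be admissible signs, independent of $R$.
For a non-random $g\neq0$, put $g^\eps(s)=z^{|s|}g(\eps_0s_0,\dots,\eps_ks_k)$. Then
\begin{equation}
\P\left(\|Rg^\eps\|\le e^{-Ck^2}\|g\|\right)\le Ce^{-ck}.
\end{equation}
\end{lem}
\head{Proof:}
For a function $f$ of one or more spins, a sign $\eps$ and $m\in\{0,1\}$, let
\[
E^m_\eps f=f(\eps,\cdot)+(-1)^mz\,f(-\eps,\cdot).
\]
Since $z^2\ne1$ and $z\ne0$, there is $c_0>0$, depending only on $z$, such that
\[
\max_{\eps}\|E^0_\eps f\|\ge c_0\|f\|,\qquad
\max_m\|E^m_\eps f\|\ge c_0\|f\|\quad\mbox{for each }\eps .
\]
Start from $f=g$ and reveal $\eps_0,\eps_1,\dots$ in turn. At step $j$, replace $f$ by
$E^0_{\eps_j}f$ if this has norm at least $c_0\|f\|$, and by $E^1_{\eps_j}f$ otherwise. The
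second case occurs for at most one value of $\eps_j$. So the set $I$ of steps at which it
occurs has cardinality dominated by $\Bin(k+1,\theta)$. The final result is the number
$\langle s_I,g^\eps\rangle$, and its modulus is at least $c_0^{k+1}\|g\|$.

Take $D=\lceil\lambda k\rceil$. Outside an event of probability $Ce^{-ck}$ we have $\#I<D$,
and then $\|\Pi_Dg^\eps\|\ge (c_0/\sqrt2)^{k+1}\|g\|$. We conclude by Lemma \ref{onerow},
conditionally on $\eps$. \ep

\subsection{Releasing a boundary spin}

\begin{lem}\label{release}
Let $z\notin\{0,1,-1\}$, $k\geq 1$ and $x=(i,0)\in\Lambda$. Let $A\subset\partial\Lambda$ be a
non-random set containing $(i+1,0),\dots,(i+2k,0)$. Then
\begin{equation}
\P\left(N(A\cup\{x\})>e^{Ck^2}N(A)\right)\le Ce^{-ck}.
\end{equation}
The same holds after any symmetry of the square.
\end{lem}
\head{Proof:}
We may assume $x\notin A$. Let $A'$ be the union of $A$ and the triangle
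\[
\{(i+l,j):\ 0\le j\le k-1,\ j+1\le l\le2k-j\}.
\]
Each row of the triangle above the first is forced by the rows below it. By Lemma \ref{force},
\begin{equation}\label{tri}
N(A')\le C^{k^2}N(A).
\end{equation}

Consider the staircase along the left side of the triangle. Let $s_j$ be the spin at
$(i+j,j)$ for $0\le j\le k$, and call $X$ the set of these sites. Let $u_j$ be the spin at
$(i+j,j-1)$ for $1\le j\le k$. The set $X$ contains $x$ and is disjoint from $A'$. The site of
$u_j$ belongs to $A'$, and so do all its neighbours except the sites of $s_{j-1}$ and $s_j$.
The staircase defines an operator $R$ as in \eqref{row}.

Each site of $X$ has between one and three edges outside the staircase. These sets of edges are
disjoint, and none of the edges ends at the site of a $u_j$. Apply the gauge decomposition to
them, obtaining signs $\eps_0,\dots,\eps_k$. Condition on the $\tilde J_e$ and on all remaining
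couplings outside the staircase. Then $\eps$ is admissible and independent of $R$. If $\tau$
denotes the spins on $A'$ other than $u$, we have
\[
Z^{A'\cup X}(\tau,u,s)=\phi(\tau,u)\,\psi_u(s)\,g_\tau^\eps(s).
\]
Here $\phi$ collects the fugacities at the sites of the $u_j$ and their edges outside the
staircase, so $C^{-k}\le|\phi|\le C^k$. The functions $g_\tau$ are fixed by the conditioning.
It follows that
\begin{equation}\label{two}
N(A'\cup X)\le C^k\sum_\tau\|g_\tau\|,\qquad
N(A')\ge C^{-k}\sum_\tau\|Rg^\eps_\tau\|.
\end{equation}

Call $\tau$ bad if $g_\tau\ne0$ and the event of Lemma \ref{field} occurs for $g_\tau$. The sum
of $\|g_\tau\|$ over bad $\tau$ has expectation at most $Ce^{-ck}\sum_\tau\|g_\tau\|$.
By Markov's inequality, outside an event of probability $2Ce^{-ck}$,
\[
\sum_\tau\|Rg_\tau^\eps\|\ge\tfrac12e^{-Ck^2}\sum_\tau\|g_\tau\| .
\]
Combine this with \eqref{tri}, \eqref{two} and $N(A\cup\{x\})\le N(A'\cup X)$. \ep

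\subsection{The last corner}

Lemma \ref{release} is of no use for the last few pinned spins, since no long segment remains
ahead of them. We place these spins in the triangle
$\Delta_n=\{x\in\Lambda:x_1+x_2\le n\}$, where $1\le n\le L-2$ will not depend on $L$.

For $1\le m\le n$, the edges between the diagonals $x_1+x_2=m$ and $x_1+x_2=m-1$ form a path.
It defines an operator $R_m$ as in \eqref{row}, with $k=m$. These operators are independent and
account for all edges of $\Delta_n$. Each site of the diagonal $x_1+x_2=n$ has two edges leaving
$\Delta_n$. Their gauge decomposition gives signs $\eps_0,\dots,\eps_n$. For a function $v$ on
$\{\pm1\}^{n+1}$, define
\begin{equation}\label{rec}
v_n=v^\eps,\qquad v_{m-1}(u)=z^{|u|}(R_mv_m)(u),\qquad \Phi(v)=v_0(1)+v_0(-1).
\end{equation}
Condition on the $\tilde J_e$ and on the couplings with no endpoint in $\Delta_n$. The sum over
the spins outside $\Delta_n$ then gives a fixed function $v$ such that
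\begin{equation}\label{ZPhi}
Z_L=\Phi(v),\qquad N(\Delta_n)\le C^{n^2}\|v\|.
\end{equation}
We have no information on $v$, so we need a bound valid for all $v$.

\begin{prop}\label{corner}
There are numbers $\omega_n\to0$ with the following property. If $z$ is transcendental over
$\Q(e^\beta)$, there is $\delta_n>0$ such that
\begin{equation}
\P\left(|\Phi(v)|<\delta_n\|v\|\right)\le\omega_n
\end{equation}
for every non-random $v$ and every admissible $\eps$ independent of $R_1,\dots,R_n$.
\end{prop}

We first regard $z$ as an indeterminate and follow the coefficient of lowest order in $z$
through \eqref{rec}. The number of minus spins in its support tends to decrease by a fixed
factor at each step. Once that number is zero, no cancellation is possible.

For a non-zero function $g:\{\pm1\}^{m+1}\to\C$, let
\[
\deg g=\max\{|s|:g(s)\ne0\},\qquad \rho(g)=\min\{|u|:(R_mg)(u)\ne0\},
\]
with $\rho(g)=\infty$ if $R_mg=0$. We note that
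\begin{equation}\label{nonzero}
\Pi_{\deg g+1}\,g\ne0 .
\end{equation}
Indeed, take $s^0$ with $g(s^0)\ne0$ and $|s^0|=\deg g$. The product of $(1-s_j)/2$ over the
indices with $s^0_j=-1$ lies in the range of this projector, and its pairing with $g$ is $g(s^0)$.

\begin{lem}\label{step}
Let $g\ne0$ be non-random, and let $r\geq\deg g$ be an integer.\\
a) $\P(\rho(g)=0)\ge\kappa^r$.\\
b) If $w\ge1$ is an integer and $r+w\le m$, then for all $y\geq0$,
\[
\P(\rho(g)>y)\le\P(\Bin(r+w,\theta)>y)+2\theta^{w-1}.
\]
\end{lem}
\head{Proof:}
Associate with $g$ the polynomial $G(x)=\sum_sg(s)\prod_{j:s_j=-1}x_j$. It is affine in each
variable and has total degree $\deg g$. Up to a non-zero factor, $(R_mg)(u)$ is the value of
$G$ at
\begin{equation}\label{xj}
x_j=e^{-2\beta(b_ju_j+a_{j+1}u_{j+1})},\qquad 0\le j\le m,
\end{equation}
where the terms $b_0u_0$ and $a_{m+1}u_{m+1}$ are absent.

We substitute these values one at a time. At step $j$ we reveal $b_j$ and then $a_{j+1}$, when
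they exist. Let $G_j(x_j,\dots,x_m)$ be the polynomial before step $j$, and suppose $G_j\neq0$.
At most one value $x^*$ of $x_j$ makes it vanish identically. If such a value exists, we call
the step critical. In that case $G_j$ is $x_j-x^*$ times a polynomial in the later variables,
and any other substitution lowers the degree by one. No substitution raises the degree.

For a), take all $u_j=1$. Since $e^{4\beta}\ne1$, the two values of the last coupling revealed
at step $j$ give different values of $x_j$. A critical step thus leaves a non-zero polynomial
with conditional probability at least $\kappa$, and any other step does so surely. There are at
most $r$ critical steps, which proves a).

For b), we choose $u$ as we go. At step $j<m$, take $u_{j+1}=1$ unless this makes $G_{j+1}=0$,
in which case take $u_{j+1}=-1$. Then $G_{j+1}\neq0$. The choice $-1$ occurs only at critical
steps, and with conditional probability at most $\theta$.

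The integer $m-j-\deg G_j$ is at least $w$ for $j=0$ and at most $0$ for $j=m$, and it decreases
by at most one at each step. Stop at the first $j$ for which it equals $w$, and reveal $b_j$ if
$j\geq1$. Put
\[
r'=\deg G_j,\qquad \ell=m-j=r'+w .
\]
At most $r-r'$ critical steps have occurred. After rescaling its variable $x_j$ by the known
factor $e^{-2\beta b_ju_j}$, the polynomial $G_j$ is associated with a function $g'$ of
$\ell+1$ spins, with $\deg g'=r'$. For the chosen $u_1,\dots,u_j$, the number $(R_mg)(u)$ is a
non-zero multiple of $(R'g')(u')$. Here $u'=(u_{j+1},\dots,u_m)$, and $R'$ is built from the
$\ell$ unrevealed pairs $(a_i,b_i)$, $i>j$. By \eqref{nonzero} and Lemma \ref{onerow}, with
$k=\ell$ and $D=r'+1$, the conditional probability that $R'g'=0$ is at most $2\theta^{w-1}$.

Now reveal the products $a_ib_i$, $i>j$. Given these, the signs $a'=(a_{j+1},\dots,a_m)$ are
admissible, and $(R'g')(u')=f(a'u')$ for a known function $f$. Products of vectors are taken
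entrywise. Choose $u^0$ with $f(u^0)\neq0$, or arbitrarily if $f=0$, and set $u'=a'u^0$. Its
$\ell$ entries are conditionally independent, and each equals $-1$ with probability at most
$\theta$.

The minus entries of $u$ thus result from at most $(r-r')+\ell=r+w$ successive trials, and
$|u|$ is dominated by $\Bin(r+w,\theta)$. Unless $R'g'=0$, we have $\rho(g)\le|u|$. \ep

\begin{lem}\label{formal}
Let $z$ be an indeterminate. There are numbers $\omega_n\to0$ such that, for every non-random
$v\ne0$ with values in $\C[z]$ and every admissible $\eps$ independent of the $R_m$, the
probability that $\Phi(v)$ is the zero polynomial is at most $\omega_n$.
\end{lem}
\head{Proof:}
If $v_m\ne0$, write $v_m=z^{e_m}(g_m+O(z))$, where $g_m\ne0$ is complex valued, and put
$r_m=\deg g_m$. If $v_m=0$, put $r_m=\infty$. Note that $v_m$ is independent of
$R_1,\dots,R_m$.

The order of $v_{m-1}(u)$ at $z=0$ is at least $e_m+|u|$, with equality when
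$(R_mg_m)(u)\ne0$. Hence $e_{m-1}\le e_m+\rho(g_m)$, whereas $g_{m-1}(u)\ne0$ implies
$e_m+|u|\le e_{m-1}$. Therefore
\begin{equation}\label{rrho}
r_{m-1}\le\rho(g_m).
\end{equation}
In the same way, $r_n\le|\eps s^0|$ for any fixed $s^0$ in the support of the lowest coefficient
of $v$. So $\P(r_n>\lambda n)\le Ce^{-cn}$.

If $r_m=0$, then $r_{m-1}=0$ by \eqref{rrho} and Lemma \ref{step} a). If $r_0=0$, then
$g_0(1)\ne0=g_0(-1)$, so that $\Phi(v)\ne0$. It is thus enough to show that some $r_m$ vanishes,
with probability tending to one.

Choose $\mu>0$ such that $(1+\mu)\theta<\lambda$ and $(1+\mu)\lambda<1$. Let $n$ be large,
$m\ge n-\sqrt n$ and $1\le t\le\lambda n$. Lemma \ref{step} b) applies with
$r=\lfloor t\rfloor$ and $w=\lceil\mu t\rceil$. With \eqref{rrho} and Hoeffding's inequality,
it gives
\begin{equation}\label{contract}
\P(r_{m-1}>\lambda t\mid v_n,\dots,v_m)\le Ce^{-ct}\quad\mbox{on }\{r_m\le t\}.
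\end{equation}
Taking $t=\lambda n$, we see that $r_m\le\lambda n$ throughout the first $\lfloor\sqrt n\rfloor$
steps, outside an event of probability $C\sqrt n\,e^{-cn}$.

With the constants of \eqref{contract}, fix $t_0\ge1$ such that
$\sum_{i\ge0}C\exp(-ct_0\lambda^{-i})\le1/2$. Let $l$ be the least integer with
$\lambda^{l+1}n\le t_0$, so that $l=O(\ln n)$. Divide the first $\lfloor\sqrt n\rfloor$ steps
into blocks of $l+1$ steps, discarding any remainder. Suppose a block starts with
$r_m\le\lambda n$. Applying \eqref{contract} with $t=\lambda n,\lambda^2n,\dots,\lambda^ln$ shows
that $r_{m-l}\le t_0$ with conditional probability at least $1/2$. By Lemma \ref{step} a), the
block then ends with $r_{m-l-1}=0$ with conditional probability at least $\kappa^{t_0}$.
The probability that no $r_m$ vanishes is therefore at most
\[
C\sqrt n\,e^{-cn}+\left(1-\kappa^{t_0}/2\right)^{\lfloor\sqrt n/(l+1)\rfloor}.
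\]
This tends to zero, and depends neither on $v$ nor on the law of $\eps$. \ep

\head{Proof of Proposition \ref{corner}:}
Each of the finitely many outcomes of $\eps$ and of the couplings in $\Delta_n$ gives a linear
form $\Phi$. It is a row vector of length $2^{n+1}$ with entries in $\Q(e^\beta)[z]$. Call a set
$S$ of outcomes spanning if its rows have rank $2^{n+1}$ over $\C(z)$. If $S$ is not spanning,
its rows have a common non-zero null vector with entries in $\C[z]$. Then
$\P(S)\le\omega_n$ by Lemma \ref{formal}.

If $S$ is spanning, some minor of order $2^{n+1}$ is a non-zero element of $\Q(e^\beta)[z]$.
It does not vanish at the given transcendental value of $z$. At that value,
$v\mapsto\max_S|\Phi(v)|$ is a norm on complex valued functions. As there are finitely many
spanning sets, all these norms are at least $\delta_n\|v\|$ for some $\delta_n>0$. For any $v$,
the set of outcomes with $|\Phi(v)|<\delta_n\|v\|$ is therefore not spanning, and its probability
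is at most $\omega_n$. \ep

\subsection{Proof of Proposition \ref{lower}}

Since $z$ is transcendental, $z\notin\{0,1,-1\}$. Let $K=\lceil C_0\ln L\rceil$, with $C_0$ so
large that the probability in Lemma \ref{release} is $O(L^{-2})$ for $k=K$. Fix an integer
$k_0\geq1$ and let $L$ be large.

Starting from $A=\partial\Lambda$, remove the sites one at a time in counterclockwise order,
beginning with $(1,0)$. The origin comes last in this order. For the site $x$ about to be
removed, let $n\ge1$ be its distance to the next corner. The $n$ sites following $x$ are still
pinned. There are three cases.

If $n\ge2K$, we apply Lemma \ref{release} with $k=K$.

If $n<2K$ and the next corner is not the origin, the whole next side is still pinned, and we use
Lemma \ref{force}. For instance, let $x=(L-1-n,0)$. The sites $(L-1,i)$, $0\le i\le n$, force,
column after column, all sites $(L-1-j,i)$ with $i,j\ge0$ and $i+j\le n$. These include $x$.
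So the removal of $x$ decreases $N$ by a factor of at most $e^{CK^2}$.

If $2k_0\le n<2K$ and the next corner is the origin, we apply Lemma \ref{release} with
$k=\lfloor n/2\rfloor$.

We stop at the set $\{(0,j):0\le j<2k_0\}$, which is contained in $\Delta_{2k_0}$. All the sets
encountered are non-random, and fewer than $4L$ sites were removed. By the union bound,
\[
N(\partial\Lambda)\le e^{CLK^2}N(\Delta_{2k_0})
\]
outside an event of probability $O(L^{-1})+Ce^{-ck_0}$. The constants do not depend on $k_0$.
By \eqref{ZPhi} and Proposition \ref{corner},
\[
N(\Delta_{2k_0})\le C^{k_0^2}\,\delta_{2k_0}^{-1}\,|Z_L|
\]
outside an event of probability $\omega_{2k_0}$. The factor on the right does not depend on $L$.
Hence, with a constant $C$ independent of $k_0$,
\[
\limsup_{L\to\infty}\ \P\left(|Z_L|<e^{-CL\ln^2L}N(\partial\Lambda)\right)
\le Ce^{-ck_0}+\omega_{2k_0}.
\]
Letting $k_0\to\infty$ proves the proposition, and with it Theorem \ref{main}. \ep

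\section{Appendix}

\head{Proof of Proposition \ref{rate}:}
All constants here are locally uniform in $z\ne0$. Let $Y_L=L^{-2}\ln N(\partial\Lambda)$.
The bottom side forces all of $\Lambda$, row after row, so that
\[
C^{-L^2}N(\Lambda)\le N(\partial\Lambda)\le N(\Lambda)=\sum_\sigma|W(\sigma)|.
\]
Thus $|Y_L|\le C$. Moreover, $L^2Y_L$ is the logarithm of a sum of moduli of polynomials, so
$Y_L$ is continuous and subharmonic in $z\neq0$.

Place $\lfloor L/\ell\rfloor^2$ disjoint squares $B_i$ of side $\ell$ in $\Lambda$. Let $A$
consist of their boundaries and of the uncovered sites. Then $A\supset\partial\Lambda$, and every
edge not contained in one of the $B_i$ has both ends in $A$. With $N_{B_i}$ computed for the model
in $B_i$ alone,
\[
N(\partial\Lambda)\le N(A)\le C^{L^2/\ell+L\ell}\prod_iN_{B_i}(\partial B_i).
\]
The factors are independent and identically distributed. By the law of large numbers,
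\[
\limsup_{L\to\infty}Y_L\le\gamma:=\inf_\ell\,(\E Y_\ell+C/\ell)\quad\mbox{almost surely}.
\]
Hence $\E(Y_L-\gamma)_+\to0$. Since also $\E Y_L\ge\gamma-C/L$, we get $\E|Y_L-\gamma|\to0$.
Locally, $\gamma$ is an infimum of continuous functions, so it is upper semicontinuous.
It satisfies the submean inequality by dominated convergence. \ep

\head{Proof of Lemma \ref{annulus}:}
Decompose the set of minus spins into connected components. This writes
$Z_L(\beta,z)/Z_L(\beta,0)$ as the partition function of a gas of connected sets $\Gamma$, two
of which are compatible if their graph distance is at least $2$. The weights satisfy
$|w(\Gamma)|\le(|z|e^{8|\beta|})^{\#\Gamma}$. By the Koteck\'y--Preiss criterion \cite{kp}, such a
partition function is non-zero provided that, for every $\Gamma$,
\[
\sum_{\Gamma'\ \mathrm{incompatible\ with}\ \Gamma}|w(\Gamma')|\,e^{\#\Gamma'}\le\#\Gamma .
\]
The number of connected sets of size $n$ containing a given site grows at most exponentially
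in $n$. So the criterion holds on a disc about $0$ which depends only on $\beta$. The identity
$Z_L(\beta,z)=z^{L^2}Z_L(\beta,1/z)$ then excludes large zeros. \ep

\head{Proof of Lemma \ref{pot}:}
A sequence of subharmonic functions on a connected open set, locally uniformly bounded above,
either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$
\cite[Theorem 4.1.9]{ho}. The lower bound at one point excludes the first case. The family of all
realizations of all the $U_L$ is therefore relatively compact in $L^1(K)$, hence uniformly
integrable on $K$. So the $U_L$ are uniformly integrable on the product of $K$ with the
probability space. They converge to $U$ in measure on that product, and Vitali's theorem gives
convergence in $L^1$. \ep

\begin{thebibliography}{99}

\bibitem{ah} M. Ab\'ert, T. Hubai, Benjamini--Schramm convergence and the distribution of
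chromatic roots for sparse graphs, {\em Combinatorica} {\bf 35} (2015), 127--151.

\bibitem{aim} AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the minimum
rank of graphs, {\em Linear Algebra Appl.} {\bf 428} (2008), 1628--1648.

\bibitem{bkw} S. Beraha, J. Kahane, N. J. Weiss, Limits of zeroes of recursively defined
polynomials, {\em Proc. Nat. Acad. Sci. USA} {\bf 72} (1975), 4209.

\bibitem{bl} G. Bhanot, J. Lacki, {\em J. Stat. Phys.} {\bf 71} (1993), 259.

\bibitem{bbckk} M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, R. Koteck\'y, Partition
function zeros at first-order phase transitions: a general analysis, {\em Commun. Math. Phys.}
{\bf 251} (2004), 79--131.

\bibitem{blr} P. Bleher, M. Lyubich, R. Roeder, Lee--Yang--Fisher zeros for DHL and 2D rational
dynamics, II. Global pluripotential interpretation, arXiv:1107.5764.

\bibitem{cs} W. Craig, B. Simon, Subharmonicity of the Lyaponov index, {\em Duke Math. J.}
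{\bf 50} (1983), 551--560.

\bibitem{dd} B. Deroin, R. Dujardin, Random walks, Kleinian groups, and bifurcation currents,
{\em Invent. Math.} {\bf 190} (2012), 57--118.

\bibitem{ds} J. Ding, C. K. Smart, Localization near the edge for the Anderson Bernoulli model
on the two dimensional lattice, {\em Invent. Math.} {\bf 219} (2020), 467--506.

\bibitem{dkss} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, Extensions to the method of
multiplicities, with applications to Kakeya sets and mergers, {\em SIAM J. Comput.} {\bf 42}
(2013), 2305--2328.

\bibitem{ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{kk} Z. Kabluchko, A. Klimovsky, Complex random energy model: zeros and fluctuations,
{\em Probab. Theory Related Fields} {\bf 158} (2014), 159--196.

\bibitem{ka} B. Kaufman, Crystal statistics II. Partition function evaluated by spinor analysis,
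{\em Phys. Rev.} {\bf 76} (1949), 1232--1243.

\bibitem{kp} R. Koteck\'y, D. Preiss, Cluster expansion for abstract polymer models,
{\em Commun. Math. Phys.} {\bf 103} (1986), 491--498.

\bibitem{mm} Y. Matsuda, M. M\"uller, H. Nishimori, T. Obuchi, A. Scardicchio, Distribution of
partition function zeros of the $\pm J$ model on the Bethe lattice, arXiv:1001.4873.

\bibitem{mnh} Y. Matsuda, H. Nishimori, K. Hukushima, Distribution of Lee--Yang zeros and
Griffiths singularities in the $\pm J$ model of spin glasses, arXiv:0712.4063.

\bibitem{on} Y. Ozeki, H. Nishimori, {\em J. Phys. Soc. Japan} {\bf 57} (1988), 1087.

\bibitem{sch} J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial
identities, {\em J. ACM} {\bf 27} (1980), 701--717.

\bibitem{ssk} {\em The spherical Sherrington--Kirkpatrick model at complex temperatures: phase
diagram and zero density}, preprint, arXiv:2612.22599.

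\bibitem{th} D. J. Thouless, A relation between the density of states and range of localization
for one dimensional random systems, {\em J. Phys. C} {\bf 5} (1972), 77--81.

\bibitem{to} G. Toulouse, Theory of the frustration effect in spin glasses I,
{\em Commun. Phys.} {\bf 2} (1977), 115--119.

\bibitem{yl} C. N. Yang, T. D. Lee, Statistical theory of equations of state and phase
transitions I, II, {\em Phys. Rev.} {\bf 87} (1952), 404--409 and 410--419.

\end{thebibliography}

\end{document}
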